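\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\A{{\mathcal A}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\L{{\mathcal L}}
\def\M{{\mathcal M}}
\def\O{{\mathcal O}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\Tr{\operatorname{Tr}}
\def\id{\operatorname{id}}

\title{Massive Quantum Field Theory on the Cylinder:\\
Stability and Modular Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a local net of von~Neumann algebras on the two-dimensional
Minkowski spacetime with Haag duality and the split property for wedges.
The net has exactly one irreducible, locally normal representation on the
cylinder of circumference $L$, and this carries a Hamiltonian $H_L$ with a
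canonical additive constant. We prove that $H_L$ is bounded below if the
original net satisfies the Buchholz--Wichmann nuclearity condition. We then
prove that $\Tr e^{-RH_L}=\Tr e^{-LH_R}$, and the corresponding identity
for oblique tori, provided the partition functions are finite and their
logarithms grow at most like a power of the temperature. It follows that the
ground state energy on the circle determines the pressure on the line. No
conformal symmetry, stress-energy tensor or functional integral is assumed.
\end{abstract}

\section{Introduction}

A flat cylinder is locally isometric to the Minkowski plane, so a quantum
field theory on the plane prescribes the local observables on the cylinder.
This is how Kay treated the Casimir effect for the free field \cite{Kay}, and
it is an instance of local covariance \cite{BFV}. Positivity of the energy,
however, is a global property. One has to ask whether the theory on the
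cylinder has a Hamiltonian $H_L$ that is bounded below and, if so, how the
Hamiltonians for different circumferences $L$ are related.

Functional integration over a torus suggests the relation
\begin{equation}\label{nelson}
\Tr e^{-RH_L}=\Tr e^{-LH_R}\ .
\end{equation}
This is called Nelson symmetry in constructive field theory and modular
invariance in conformal field theory; see \cite{Sch} for a comparison. Its
limit $R\to\infty$ is the starting point of the thermodynamic Bethe ansatz
\cite{Za}. For $P(\phi)_2$ models, identities of this kind are obtained from
the Euclidean measure \cite{GRS,HK,GJ}.

Locality and covariance alone do not give \eqref{nelson}, since the
observables may be incomplete. Rehren conjectured that modular invariance of a
conformal net amounts to the absence of superselection sectors \cite{Re}. For
rational conformal nets this is a theorem of Kawahigashi and Longo and,
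independently, of M\"uger; a proof is given in \cite{BCKLM}. The Introduction
of \cite{BCKLM} points out that the geometric argument for \eqref{nelson} also
applies to massive theories, and that it is not justified for a general
unitary theory. The conformal proof rests on chiral characters and does not
extend to the massive case. There, as far as we know, even a lower bound for
$H_L$ has not been derived from general assumptions.

In this paper we treat both questions for massive theories, in the sense of
Haag dual nets with the split property for wedges. By results of M\"uger
\cite[Thm.~3.1, Prop.~4.1]{Mu}, these nets have no localized sectors and
satisfy duality for two intervals, so they are complete. We obtain the
following.
\begin{itemize}
\item The net has a unique irreducible representation on each cylinder,
with canonical energy and momentum operators $H_L$, $P_L$
(Theorem~\ref{exist}, Corollary~\ref{cont}).
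\item If the Buchholz--Wichmann nuclearity index of an interval of length $r$
is at most $\exp(c_0r\beta^{-k})$, then
\[
H_L\geq -C_k\,c_0\,L^{-k},
\]
where $C_k$ depends only on $k$ (Theorem~\ref{lower}). For the
Stefan--Boltzmann exponent $k=1$ this is the order of a conformal Casimir
energy.
\item If moreover $\log\Tr e^{-tH_L}$ and $\log\Tr e^{-tH_R}$ are bounded by a
power of $1/t$ as $t\to0$, then \eqref{nelson} holds, with no correction
factor, and so does its version for oblique tori (Theorem~\ref{modular}).
\end{itemize}
The assumptions for the first two results concern only the vacuum theory on
the plane. The trace bound in the third is an additional hypothesis, on which
we comment in Section~\ref{conseq}.

The method is to wind the line around the cylinder. A spacelike line with a
small slope becomes a helix, which advances a little in time at each turn. We
show that the time evolution $e^{itH_L}$ is a limit of partial traces, over an
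interval of length $nL$, of the Minkowski translations
\[
e^{-iLP}e^{itH/n},\qquad n\to\infty\ .
\]
These are analytic in $t$ because $H\geq0$. They are contractions for real
$t$, and nuclearity bounds them away from the real axis. The maximum principle
then gives exponential type, uniformly in $n$. For \eqref{nelson} we wind one
and the same interval around two cylinders, obtain an exact identity in real
time, and continue it in the relative rapidity of the two periods.

Helical boundary conditions go back to Kramers and Wannier \cite{KW}. Our
Hilbert spaces are Arveson's intertwiner spaces \cite{Ar}, and we pass from
nuclearity to trace estimates in the manner of Buchholz and Junglas \cite{BJ}.
The kinematical part of Section~\ref{cyl} has analogues in the wrapping of
quantum cellular automata \cite{SW} and in the gluing of circles from
intervals for conformal nets \cite{BDH}.

\section{Basic definitions}\label{basic}

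We write $a=(a_0,a_1)$ for points of the Minkowski plane and
$W=\{a:a_1>|a_0|\}$ for the right wedge. We put $a<b$ if $b-a\in W$. A double
cone is an order interval $(p,q)=\{z:p<z<q\}$ with $p<q$. The boost
$\Lambda_\theta$ maps $(0,1)$ to $(\sinh\theta,\cosh\theta)$. Scalar products
are linear in the second variable.

Let $\M$ be a von~Neumann algebra on a separable Hilbert space $\H\neq\CC$,
and let $U(a)=e^{i(a_0H-a_1P)}$ be a strongly continuous unitary
representation of $\RR^2$ on $\H$. Put $\alpha_a=\operatorname{Ad}U(a)$ and
$\M_a=\alpha_a(\M)$. We always assume:
\begin{description}
\item[\textnormal{\textsc{1. Isotony}}:] {\it $\M_a\subset\M$ for $a\in W$.}
\item[\textnormal{\textsc{2. Positive energy}}:] {\it $H\geq|P|$.}
\item[\textnormal{\textsc{3. Vacuum}}:] {\it There is a $U$-invariant unit
vector $\Omega$, unique up to a phase. It is cyclic and separating for $\M$.}
\item[\textnormal{\textsc{4. Split property for wedges}}:] {\it For every
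$a\in W$ there is a type I factor between $\M_a$ and $\M$.}
\end{description}
The vacuum state is denoted by $\omega$, and the local net is
\[
\A(\O)=\M_p\cap\M_q'\ ,\qquad \O=(p,q)\ .
\]
A vacuum net with Haag duality and the split property for wedges is recovered
in this way from its wedge algebra \cite[Prop.~2.5]{Mu}. Property 4 follows
from modular nuclearity and holds for the free massive field \cite{BL}.

We shall use three consequences of 1--3. First, $\M$ is a factor of type
III$_1$ (Longo; see \cite[Lemma~2.1]{BL}). Second, by Borchers' theorem
\cite{Bo}, the modular group of $(\M,\Omega)$ provides unitaries $B(\theta)$
with $B(\theta)\M B(\theta)^*=\M$ and
$B(\theta)U(a)B(\theta)^*=U(\Lambda_\theta a)$. Third,
\begin{equation}\label{tail}
\textstyle\bigcap_n\M_{na}=\CC\ ,\qquad a\in W\ .
\end{equation}
Indeed, if $x$ is in the intersection and $y\in\M'$, then
$(\Omega,yU(b)x\Omega)=(\Omega,xU(-b)y\Omega)$ for all $b$. By 2 this function
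is constant. So $x\Omega$ is invariant and $x$ is a scalar.

\subsection{Nuclearity}
Let $\O_r$ be the double cone with base $(0,r)$ on the time zero line, and set
\[
\Theta_{\beta,r}:\A(\O_r)\to\H\ ,\qquad x\mapsto e^{-\beta H}x\Omega\ .
\]
The \emph{nuclearity condition} \cite{BW}, in one space dimension, requires
that there be $c_0,r_0>0$ and $k\geq1$ such that these maps are nuclear and
their nuclear norms satisfy
\begin{equation}\tag{N}\label{N}
\|\Theta_{\beta,r}\|_1\leq\exp(c_0\,r\,\beta^{-k})\ ,\qquad
r\geq r_0,\quad 0<\beta\leq r\ .
\end{equation}
It is not needed before Section~\ref{energy}.

\subsection{Periodic representations}
Let $a\in W$. An \emph{$a$-periodic representation} of $\A$ is a family $\pi$
of normal unital representations $\pi^\O$ of $\A(\O)$ on a fixed Hilbert
space, one for each $\O=(p,q)$ with $q-p<a$, such that
\[
\pi^{\tilde\O}|_{\A(\O)}=\pi^\O\quad\text{if }\O\subset\tilde\O\ ,\qquad
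\pi^{\O+a}\circ\alpha_a=\pi^\O\ .
\]
The algebras $\pi^\O(\A(\O))$ form a net on the cylinder $\RR^2/\ZZ a$. This
net is local, because two double cones of the cylinder with spacelike
separated closures lift to spacelike separated subsets of a single $\O$ as
above.

\section{QFT on the cylinder}\label{cyl}

\subsection{Spaces of intertwiners}
If $G\subset F$ are type I factors on $\H$, then $[F,G]=F\cap G'$ is a type I
factor and $F=[F,G]\otimes G$. Ranks and traces of elements of $[F,G]$ are
taken relative to this factor. For $X\in[F,G]$ of finite rank we have the
normal slice map
\[
\tau_X:F\to G\ ,\qquad \tau_X(y\otimes z)=\Tr(Xy)\,z\ .
\]
If $\alpha_aF\subset F$, we put
\[
E_F(a)=\{u\in F:\ \alpha_a(x)u=ux\ \text{ for all }x\in F\}\ .
\]
We recall the elementary facts about this space \cite{Ar}. It is a separable
Hilbert space with $u^*v=(u,v)1$; in particular $\|u\|=\|u\Omega\|$. An
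orthonormal basis satisfies $\sum_iu_iu_i^*=1$. Left multiplication identifies
$[F,\alpha_aF]$ with $B(E_F(a))$.

\begin{lemma}\label{move}
Let $F\supset G\supset\alpha_aF$ be type I factors. There is a unique unitary
$I_{GF}:E_F(a)\to E_G(a)$ such that
\[
I_{GF}(Xu)=\tau_X(u)
\]
for $u\in E_F(a)$ and $X\in[F,G]$ of finite rank. Moreover:
\begin{itemize}
\item[$(i)$] $I_{GF}(xu)=xI_{GF}(u)$ for $x\in[G,\alpha_aF]$;
\item[$(ii)$] $I_{\alpha_aF,F}(u)=\alpha_a(u)$;
\item[$(iii)$] $I_{G_1G}I_{GF}=I_{G_1F}$ if $G_1$ is a type I factor with
$G\supset G_1\supset\alpha_aF$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $F=B(\L_1\otimes\H_1)$ and $G=1\otimes B(\H_1)$. There are a Hilbert
space $\L_2$ and a unitary $V:\L_2\otimes\L_1\otimes\H_1\to\H_1$ such that
$\alpha_a(x)=1\otimes V(1\otimes x)V^*$ for $x\in F$. Then $[G,\alpha_aF]$ is
identified with $B(\L_2)$. The elements of $E_F(a)$ and $E_G(a)$ are,
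respectively,
\begin{align*}
u_\psi&:\ \xi\mapsto(1\otimes V)(\psi\otimes\xi)\ \text{ on }\L_1\otimes\H_1,
&&\psi\in\L_1\otimes\L_2\ ,\\
v_\chi&:\ h\mapsto V(\chi\otimes h)\ \text{ on }\H_1,
&&\chi\in\L_2\otimes\L_1\ .
\end{align*}
Evaluating on $X$ of rank one we find
$\tau_X(u_{\psi_1\otimes\psi_2})=v_{\psi_2\otimes X\psi_1}$. So the flip
$\L_1\otimes\L_2\to\L_2\otimes\L_1$ gives $I_{GF}$, and $(i)$ holds.
Uniqueness is clear, as the vectors $Xu$ are total. In $(ii)$ we have
$\L_2=\CC$ and $Vu_\psi V^*=v_\psi$. Finally, for $X\in[F,G]$ and
$X_1\in[G,G_1]$ of finite rank, $(i)$ gives
\[
I_{G_1F}(XX_1u)=\tau_{X_1}\tau_X(u)=I_{G_1G}\big(X_1I_{GF}(Xu)\big)
=I_{G_1G}I_{GF}(XX_1u)\ ,
\]
which proves $(iii)$.
\end{proof}

\subsection{The Hilbert space of the cylinder}
A \emph{cut} is a type I factor $F$ together with two points $p_F<q_F$ such
that $\M_{q_F}\subset F\subset\M_{p_F}$. By the split property the two points
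can be prescribed arbitrarily. Translations and boosts act on cuts. We write
$F\prec G$ if $q_F<p_G$; then $G\subset F$ and
\[
\A(q_F,p_G)\subset[F,G]\subset\A(p_F,q_G)\ .
\]
Fix $a\in W$. A cut is \emph{$a$-narrow} if $q_F-p_F<a/4$. An \emph{$a$-step}
is a pair $(F,G)$ of $a$-narrow cuts with $F\prec G\prec\alpha_aF$. An
\emph{$a$-chain} is a sequence $F_0,\dots,F_N$ in which each $(F_{j-1},F_j)$
is an $a$-step.

Let $\K_a$ be the space of all families $u=(u_F)$, with $u_F\in E_F(a)$ and
$F$ running over the $a$-narrow cuts, such that $u_G=I_{GF}(u_F)$ for every
$a$-step.

\begin{lemma}\label{flat}
For every $a$-narrow cut $F$, the map $u\mapsto u_F$ is a bijection from
$\K_a$ onto $E_F(a)$, and $\|u_F\|$ does not depend on $F$. Any two $a$-narrow
cuts are joined by finitely many $a$-steps, taken in either direction.
\end{lemma}
\begin{proof}
The double cones $D_F=(q_F-a/8,\ p_F+a/8)$ cover the plane. Let
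$z\in D_{F_1}\cap D_{F_2}$ and choose $G$ with $z+a/4\in D_G$. Then $(F_1,G)$
and $(F_2,G)$ are $a$-steps. As the plane is connected, this already gives the
last assertion. Put
\[
T_{F_2F_1}=I_{GF_2}^{-1}I_{GF_1}\ .
\]
By Lemma~\ref{move}$(iii)$ we may replace $G$ here by any $G_1$ with
$z+a/2\in D_{G_1}$. So $T_{F_2F_1}$ does not depend on $G$. It is locally
constant in $z$, hence constant on the convex set $D_{F_1}\cap D_{F_2}$. The
cocycle identity holds on triple intersections. We thus have a flat bundle of
Hilbert spaces over the plane. Since the plane is simply connected, each
element of $E_F(a)$ extends to a unique flat section, namely a family with
$u_{F_2}=T_{F_2F_1}u_{F_1}$ whenever $D_{F_1}$ meets $D_{F_2}$.

Elements of $\K_a$ are flat sections by the definition of $T$. Conversely, let
$u$ be flat and let $(F,G)$ be an $a$-step. Along the segment from $q_F$ to
$p_G$ we can place cuts $F=F_0\prec F_1\prec\dots\prec F_n=G$ with
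$q_{F_j}-p_{F_{j-1}}<a/4$. Then $D_{F_{j-1}}$ meets $D_{F_j}$, and
$T_{F_jF_{j-1}}=I_{F_jF_{j-1}}$ by Lemma~\ref{move}$(iii)$. By the same lemma,
$u_G=I_{GF}(u_F)$.
\end{proof}

So $\K_a$ is a separable Hilbert space. The maps $I_{GF}$ are compatible with
translations, and we get a unitary representation $U_a$ of $\RR^2$ on $\K_a$
by
\[
(U_a(b)u)_{\alpha_bF}=\alpha_b(u_F)\ .
\]
No choice of phase is involved. Applying Lemma~\ref{move}$(ii),(iii)$ to an
$a$-chain $F,G,\alpha_aF$ we obtain $u_{\alpha_aF}=\alpha_a(u_F)$, that is,
\begin{equation}\label{period}
U_a(a)=1\ .
\end{equation}
In the same way $\operatorname{Ad}B(\theta)$ gives a unitary
$\K_a\to\K_{\Lambda_\theta a}$, under which
\begin{equation}\label{boost}
U_a(b)\simeq U_{\Lambda_\theta a}(\Lambda_\theta b)\ ,\qquad b\in\RR^2\ .
\end{equation}

Let now $\O=(p,q)$ with $q-p<a$. Choose an $a$-narrow cut $F$ with $q_F<p$ and
$q<p_F+a$. Then $\A(\O)\subset[F,\alpha_aF]$, and we define
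\[
(\pi_a^\O(x)u)_F=x\,u_F\ ,\qquad x\in\A(\O)\ .
\]
Two choices of $F$ admit steps to a common cut $G$ with $q_G<p$. By
Lemma~\ref{move}$(i)$ both definitions give left multiplication on $u_G$, so
they agree. It follows that the $\pi_a^\O$ are compatible with inclusions and
that
\[
U_a(b)\pi_a^\O(x)U_a(b)^*=\pi_a^{\O+b}(\alpha_b(x))\ .
\]
By \eqref{period}, $\pi_a$ is an $a$-periodic representation.

If $(F,G)$ is an $a$-step and $x\in[F,G]$, we write $\pi(x)$ for $\pi^\O(x)$
with $\O=(p_F,q_G)$. Again by Lemma~\ref{move}$(i)$, $(\pi_a(x)u)_F=xu_F$.
Hence, for an $a$-chain $F_0,\dots,F_N$ and $X_j\in[F_{j-1},F_j]$ of finite
rank, induction on $N$ gives
\begin{equation}\label{wind}
\big(\pi_a(X_N)\cdots\pi_a(X_1)u\big)_{F_N}=\tau_{X_1\cdots X_N}(u_{F_0})\ .
\end{equation}
The chain may wind many times around the cylinder. So the $\pi_a(X_j)$ need
not commute, although the $X_j$ do.

\begin{theorem}\label{exist}
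The representation $\pi_a$ is irreducible, and every $a$-periodic
representation of $\A$ is a multiple of $\pi_a$.
\end{theorem}
\begin{proof}
Take a cut $F$ with $q_F-p_F<a/8$ and put $F_j=\alpha_{ja/8}F$,
$N_j=[F_{j-1},F_j]$, $j\in\ZZ$. Under $\pi_a$ the factors $N_1,\dots,N_8$ act
on $E_F(a)$ by left multiplication, by Lemma~\ref{move}$(i)$. They generate
$[F,\alpha_aF]=B(E_F(a))$, so $\pi_a$ is irreducible.

Let $\pi$ be $a$-periodic. Five consecutive factors $N_j$ lie in a common
$\A(p,q)$ with $q-p<a$, and $\pi(N_j)$ depends only on $j$ modulo $8$. So
$\pi(N_1),\dots,\pi(N_8)$ commute pairwise. Being type I factors, they define
a normal representation of $N_1\otimes\dots\otimes N_8=B(E_F(a))$. After a
unitary transformation we thus have $\pi=\pi_a\otimes1$ on every $N_j$.

If $-a/8<b<a/8$, then $\alpha_b(N_j)\subset[F_{j-3},F_{j+2}]$, which is
generated by five consecutive $N_i$. So $\pi=\pi_a\otimes1$ on every
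$\alpha_b(N_j)$. By iteration this holds for all $b\in\RR^2$. Each $\A(p,q)$
with $q-p<a/4$ lies in a translate of $[F_0,F_5]$, so equality holds there
too. Finally let $q-p<a$. There is a chain $G_0,\dots,G_n$ with $q_{G_0}<p$,
$q<p_{G_n}$, $q_{G_n}-p_{G_0}<a$ and $q_{G_j}-p_{G_{j-1}}<a/4$. Equality holds
on each $[G_{j-1},G_j]$, hence on $[G_0,G_n]\supset\A(p,q)$.
\end{proof}

\subsection{The winding formula}\label{winding}
We now express $U_a$ through $U$. For an $a$-narrow cut $F$ we have
$B(\H)=F'\otimes F$. If $\varphi$ is a normal functional on $F'$, the slice
$(\varphi\otimes\id)(U(a))$ belongs to $E_F(a)$, because
$\alpha_a(x)U(a)=U(a)x$. With $F$ fixed, define $\Phi_a(\varphi)\in\K_a$ by
\[
\Phi_a(\varphi)_F=(\varphi\otimes\id)(U(a))\ .
\]
The right-hand side is strongly continuous in $a$, and
$\|\Phi_a(\varphi)\|\leq\|\varphi\|$. The map $\Phi_a$ is onto: if
$u\in E_F(a)$, then $U(a)^*u\in F'$, and $\varphi(y)=\omega(yU(a)^*u)$ gives
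$\Phi_a(\varphi)_F=u$. Also, every bounded linear functional on $\K_a$ has the
form $u\mapsto\psi(u_F)$ with $\psi$ normal on $F$, since
$(v,u)=\omega(v_F^*u_F)$.

\begin{lemma}\label{vary}
Let $a_n\to a$ in $W$, $u^n\in\K_{a_n}$ and $u\in\K_a$. If $u^n_F\to u_F$
strongly for one $a$-narrow cut $F$, then the same holds for all of them.
\end{lemma}
\begin{proof}
By Lemma~\ref{flat} it suffices to compare the two cuts of an $a$-step
$(F,G)$. This is also an $a_n$-step for large $n$. Suppose $u^n_F\to u_F$, and
let $e\in[F,G]$ be a projection of finite rank. Then
$\tau_e(u^n_F)\to\tau_e(u_F)$ strongly, while
\[
\|u^n_G-\tau_e(u^n_F)\|=\|(1-e)u^n_F\Omega\|\ \longrightarrow\
\|(1-e)u_F\Omega\|=\|u_G-\tau_e(u_F)\|\ .
\]
The limit is arbitrarily small for large $e$, so $u^n_G\to u_G$.

Suppose conversely that $u^n_G\to u_G$. Write $u=\Phi_a(\varphi)$, using the
cut $F$, and put $v^n=\Phi_{a_n}(\varphi)$. Then $v^n_F\to u_F$, so
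$v^n_G\to u_G$ by the first part. Hence
$\|u^n-v^n\|=\|(u^n_G-v^n_G)\Omega\|\to0$, and $u^n_F\to u_F$.
\end{proof}

Fix $a\in W$ and a cut $F$ with $q_F-p_F<a/8$. The cuts $F_j=\alpha_{ja/8}F$
form an $a'$-chain for every $a'>a/2$. Choose projections $e_m\uparrow1$ of
finite rank in $[F_0,F_1]$, and put
\[
e_{n,m}=\prod_{j=0}^{8n-1}\alpha_{ja/8}(e_m)\ \in[F,\alpha_{na}F]\ .
\]
Using $B(\H)=F'\otimes[F,\alpha_{na}F]\otimes\alpha_{na}F$, define a normal
map $S_{n,m}:B(\H)\to F'\otimes F$ by
\[
S_{n,m}\big(y\otimes X\otimes\alpha_{na}(x)\big)=\Tr(e_{n,m}X)\ y\otimes x\ .
\]
Its norm is the rank of $e_{n,m}$. On spacelike translations, however, there
is a uniform bound.

\begin{proposition}\label{formula}
$(i)$ If $a'>a/2$, then $\|S_{n,m}(U(a'))\|\leq1$, and $S_{n,m}(U(a'))$
converges $\sigma$-weakly as $m\to\infty$.

$(ii)$ For $b\in\RR^2$ and normal functionals $\varphi$ on $F'$ and $\psi$ on
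$F$,
\begin{equation}\label{limit}
\psi\big((U_a(b)\Phi_a(\varphi))_F\big)=
\lim_{n\to\infty}\lim_{m\to\infty}
(\varphi\otimes\psi)\big(S_{n,m}(U(a+b/n))\big)\ .
\end{equation}
\end{proposition}
\begin{proof}
For $u\in E_F(a')$ put $Tu=\alpha_{-na}(\tau_{e_{n,m}}(u))$. By \eqref{wind},
under the identification $E_F(a')=\K_{a'}$ we have $T=U_{a'}(-na)Q_m$, where
$Q_m$ is a product of $8n$ projections, each tending strongly to $1$ as
$m\to\infty$. In particular $\|T\|\leq1$.

Let $(u_i)$ be an orthonormal basis of $E_F(a')$ and $y_i=u_i^*U(a')\in F'$.
Then $U(a')=\sum_iy_i\otimes u_i$ strongly, with bounded partial sums, so
\[
S_{n,m}(U(a'))=\sum_iy_i\otimes Tu_i
\]
$\sigma$-weakly. As $y_iy_j^*=\delta_{ij}1$, the operators $y_i^*y_j$ are
matrix units. A finite partial sum $Y$ of the last series satisfies
$Y^*Y=\sum(Tu_i,Tu_j)\,y_i^*y_j$, hence $\|Y\|\leq1$. This proves the bound.
Next,
\[
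(\varphi\otimes\psi)\big(S_{n,m}(U(a'))\big)=\psi\big(T\Phi_{a'}(\varphi)_F\big)
\ \longrightarrow\ \psi\big((U_{a'}(-na)\Phi_{a'}(\varphi))_F\big)
\]
as $m\to\infty$. Product functionals are total, so $(i)$ follows.

For $a'=a_n=a+b/n$ we have $-na=b-na_n$, so $U_{a_n}(-na)=U_{a_n}(b)$ by
\eqref{period}. The last expression is then
$\psi\big(\alpha_b(\Phi_{a_n}(\varphi)_{\alpha_{-b}F})\big)$, and
Lemma~\ref{vary} gives $(ii)$.
\end{proof}

\begin{corollary}\label{cont}
The representation $U_a$ is strongly continuous.
\end{corollary}
\begin{proof}
By \eqref{limit} all its matrix elements are Borel functions. As $\K_a$ is
separable, von~Neumann's theorem on measurable unitary groups applies.
\end{proof}

For $\ell=(0,L)$ we can therefore define the energy and the momentum on the
cylinder of circumference $L$ by
\[
U_\ell(b)=e^{i(b_0H_L-b_1P_L)}\ .
\]
By \eqref{period}, the spectrum of $P_L$ lies in $\frac{2\pi}{L}\ZZ$.

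\section{The lower bound for the energy}\label{energy}

We use the notation of Section~\ref{winding} with $a=\ell=(0,L)$. Write
$\H=\H_-\otimes\H_+$, with $F'=B(\H_-)$ and $F=B(\H_+)$. For each $n$ we also
have a factorization $\H=\H_-\otimes\L_n\otimes\H_+$, in which
$[F,\alpha_{n\ell}F]=B(\L_n)$ and $\alpha_{n\ell}(x)$, $x\in F$, acts as $x$ on
the last factor. A vector $\eta\in\H_-\otimes\H_+$ thus gives a map
\[
Y_n(\eta):\L_n\to\H\ ,\qquad\xi\mapsto\eta\otimes\xi\ ,
\]
with $\xi$ inserted in the middle, and
\begin{equation}\label{trace}
(\eta',S_{n,m}(x)\eta)=\Tr\big(e_{n,m}\,Y_n(\eta')^*\,x\,Y_n(\eta)\big)\ ,
\qquad x\in B(\H)\ .
\end{equation}
Condition \eqref{N} concerns local excitations of the vacuum, while
\eqref{limit} involves product vectors. The next lemma connects the two.

\begin{lemma}\label{vectors}
Assume \eqref{N}. There are dense subspaces $\mathcal D_\pm\subset\H_\pm$ such
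that, for $\eta_\pm\in\mathcal D_\pm$, there exist vectors
$\eta_n\to\eta_-\otimes\eta_+$ and a constant $C$ with
\[
\|e^{-\beta H}Y_n(\eta_n)\|_1\leq C\,\|\Theta_{\beta,(n+1)L}\|_1
\]
for all $n$ and $\beta>0$.
\end{lemma}
\begin{proof}
Put $p=p_F$ and $q=q_F$. The type III factors $\M_p'$ on $\H_-$ and $\M_q$ on
$\H_+$ act standardly, the spaces being separable. So $\omega$ is represented
on them by cyclic and separating vectors $\zeta_\pm\in\H_\pm$. Let
$\mathcal D_\pm$ consist of the vectors $c_\pm\zeta_\pm$, with $c_\pm$ in the
respective commutant on $\H_\pm$.

Consider the algebras $\mathcal B_n=\M_p'\otimes\M_{q+n\ell}$ and the normal
states $\omega_n=\omega\circ(\id\otimes\alpha_{n\ell})$ on $\mathcal B_0$. By
\eqref{tail} the $\mathcal B_n$ decrease to $\M_p'\otimes\CC$, where $\omega$
and $\omega\otimes\omega$ agree. By weak compactness of the unit ball,
\[
\|\omega_n-\omega\otimes\omega\|
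=\big\|(\omega-\omega\otimes\omega)|_{\mathcal B_n}\big\|\to0\ .
\]
Let $\zeta_n$ represent $\omega_n$ in the natural cone of
$(\mathcal B_0,\zeta_-\otimes\zeta_+)$. Then
$\|\zeta_n-\zeta_-\otimes\zeta_+\|^2\leq\|\omega_n-\omega\otimes\omega\|$
\cite[Ch.~IX]{Ta}. For $\eta_\pm=c_\pm\zeta_\pm$ we put
$\eta_n=(c_-\otimes c_+)\zeta_n$ and $C=\|c_-\|\|c_+\|$.

Since $c_-\otimes c_+$ commutes with $\mathcal B_0$,
\[
\|x\,Y_n(\eta_n)\xi\|\leq C\|\xi\|\,\|x\Omega\|\ ,\qquad
x\in\mathcal B_n,\ \xi\in\L_n\ .
\]
As $\Omega$ is cyclic for $\mathcal B_n$, the map
$x\Omega\mapsto xY_n(\eta_n)\xi$ extends to an operator
$V_\xi\in\mathcal B_n'=\A(p,q+n\ell)$. It is linear in $\xi$, with
$\|V_\xi\|\leq C\|\xi\|$ and $V_\xi\Omega=Y_n(\eta_n)\xi$. The double cone
$(p,q+n\ell)$ lies in $\O_{(n+1)L}+p$. So, up to a translation,
$e^{-\beta H}Y_n(\eta_n)$ is the composition of $\xi\mapsto V_\xi$ with
$\Theta_{\beta,(n+1)L}$. Between Hilbert spaces the nuclear norm is the trace
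norm, and the estimate follows.
\end{proof}

\begin{theorem}\label{lower}
Assume \eqref{N}. There is a constant $C_k$, depending only on $k$, such that
for all $L>0$ and $|v|<1$
\[
H_L-vP_L\ \geq\ -\frac{C_k\,c_0}{(1-|v|)^kL^k}\ .
\]
\end{theorem}
\begin{proof}
Put $\kappa=1-|v|$ and $\rho=L/4$. Take
$\eta_\pm,\eta'_\pm\in\mathcal D_\pm$, with sequences $\eta_n,\eta'_n$ as in
Lemma~\ref{vectors}. Set $\varphi=(\eta'_-,\cdot\,\eta_-)$,
$\psi=(\eta'_+,\cdot\,\eta_+)$ and
\[
f(t)=\psi\big((e^{it(H_L-vP_L)}\Phi_\ell(\varphi))_F\big)\ ,\qquad t\in\RR\ .
\]
The functions
\[
g_{n,m}(z)=\big(\eta'_n,\,S_{n,m}(U(\ell)e^{iz(H-vP)})\,\eta_n\big)
\]
are continuous for $\Im z\geq0$ and analytic for $\Im z>0$, being finite sums
of matrix elements. For $|t|\leq\rho$ we have $\ell+(t,vt)>\ell/2$. By
Proposition~\ref{formula} and the norm convergence of $\eta_n,\eta'_n$,
\begin{equation}\label{real}
|g_{n,m}(t)|\leq C\quad(|t|\leq\rho)\ ,\qquad
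f(t)=\lim_n\lim_m g_{n,m}(t/n)\quad(t\in\RR)\ .
\end{equation}
Here and below $C$ is independent of $n$ and $m$. Since $H-vP\geq\kappa H$,
formula \eqref{trace}, Lemma~\ref{vectors} and \eqref{N} give, for large $n$,
\[
|g_{n,m}(z)|\leq C\exp\big(c_0(n+1)L\,(\kappa\,\Im z)^{-k}\big)\ ,\qquad
0<\Im z\leq\rho\ .
\]
We apply Lemma~\ref{maxpr}. With $\sigma$, $h$ and the triangle $\mathbb T$ as
in the Appendix,
\[
|g_{n,m}(z)|\leq
C\exp\big(\sqrt2\,(\sigma\kappa)^{-k}c_0L\,(n+1)\,\Im h(z)\big)\ ,\qquad
z\in\mathbb T\setminus\{\pm\rho\}\ .
\]
Now $(n+1)h(w/n)\to2k\rho^{-k-1}w$ uniformly for bounded $w$. Hence, uniformly
in $m$ and in $w$ in any half-disc $\{|w|\leq r,\ \Im w\geq0\}$,
\[
|g_{n,m}(w/n)|\leq(C+o(1))\,e^{\gamma\Im w}\ ,\qquad
\gamma=C_kc_0(\kappa L)^{-k}\ ,
\]
where $C_k=2\sqrt2\,k\,4^{k+1}\sigma^{-k}$.

Take weak$^*$ limit points in $H^\infty$ of the half-disc, first in $m$ and
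then in $n$. By \eqref{real} and dominated convergence we get an analytic
function, bounded by $Ce^{\gamma\Im w}$, with boundary value $f$ on the
diameter. This boundary value determines it, so the functions obtained for
different $r$ agree. Thus $e^{i\gamma t}f(t)$ is the boundary value of a
bounded analytic function on the upper half-plane. Therefore the complex
measure $\mu$ with $f(t)=\int e^{itE}d\mu(E)$ is supported in
$[-\gamma,\infty)$.

As $\mathcal D_\pm$ are dense, our functionals $\varphi$ and $\psi$ are total
in the preduals of $F'$ and $F$. So the vectors $\Phi_\ell(\varphi)$ are total
in $\K_\ell$, and the functionals $u\mapsto\psi(u_F)$ separate $\K_\ell$. The
spectral projection of $H_L-vP_L$ for $(-\infty,-\gamma)$ must then vanish.
\end{proof}

\section{Modular invariance}\label{modinv}

\subsection{An identity in real time}
Let $F$ be a type I factor with $\alpha_aF\subset F$ and $\alpha_bF\subset F$,
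and put $c=a+b$. Multiplication identifies $E_F(c)$ both with
$E_F(a)\otimes E_F(b)$ and with $E_F(b)\otimes E_F(a)$: the products of two
orthonormal bases are orthonormal, and their range projections add up to $1$.
So there is a unitary $\Sigma_{a,b}$ on $E_F(c)$ with
\[
\Sigma_{a,b}(wu)=uw\ ,\qquad u\in E_F(a),\ w\in E_F(b)\ ,
\]
and $\Sigma_{b,a}=\Sigma_{a,b}^*$.

\begin{lemma}\label{tr}
Let $X\in[F,\alpha_cF]=B(E_F(c))$ have finite rank. Then
$T^a_X:u\mapsto\alpha_{-c}(\tau_X(u))$ is a trace class operator on $E_F(a)$,
and
\[
\|T^a_X\|_1\leq\|X\|_1\ ,\qquad\Tr T^a_X=\Tr(\Sigma_{a,b}X)\ .
\]
\end{lemma}
\begin{proof}
By the singular value decomposition we may assume $X=ss'^*$ with
$s,s'\in E_F(c)$. Then $\alpha_{-c}(\tau_X(y))=s'^*ys$ for $y\in F$, as one
checks on $y=y_1\alpha_c(y_2)$ with $y_1\in[F,\alpha_cF]$ and $y_2\in F$. Let
$(w_j)$ be an orthonormal basis of $E_F(b)$, and expand
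\[
s=\sum_jw_ju_j\ ,\qquad s'=\sum_ju'_jw_j\ ,\qquad u_j,u'_j\in E_F(a)\ .
\]
Then $T^a_Xu=s'^*us=\sum_j(u'_j,u)\,u_j$. Hence
$\|T^a_X\|_1\leq\sum_j\|u_j\|\|u'_j\|\leq\|s\|\|s'\|$, and
$\Tr T^a_X=\sum_j(u'_j,u_j)=(s',\Sigma_{a,b}s)$.
\end{proof}

The point of the next statement is that its cutoff does not depend on the two
rapidities.

\begin{proposition}\label{recip}
Let $L,R>0$. There are $\rho\in(0,1)$ and cuts $F_0,\dots,F_N$ such that the
following holds for all
\[
a=\Lambda_\theta(0,L)\ ,\quad b=\Lambda_{\theta'}(0,R)\ ,\qquad
|\theta|,|\theta'|\leq\rho\ .
\]
The cuts form both an $a$-chain and a $b$-chain. If $e_j\in[F_{j-1},F_j]$ are
projections of finite rank, then
\[
Q_a=\pi_a(e_N)\cdots\pi_a(e_1)\ ,\qquad Q_b=\pi_b(e_N)\cdots\pi_b(e_1)
\]
have trace norm at most the rank of $e_1\cdots e_N$, and
\begin{equation}\label{realtime}
\Tr_{\K_a}\big(U_a(-b)\,Q_a\big)=\Tr_{\K_b}\big(Q_b^*\,U_b(a)\big)\ .
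\end{equation}
\end{proposition}
\begin{proof}
Choose $d=(0,D)$ with $\max(L,R)<D<L+R$. For small $\rho$ the five vectors
\[
a,\quad b,\quad d-a,\quad d-b,\quad a+b-d
\]
stay in a compact subset of $W$. Choose $N$ so large that $\delta=d/N$
satisfies $4\delta<z$ for all $z$ in this set. Take a cut $F$ with
$q_F-p_F<\delta$ and put $F_j=\alpha_{j\delta}F$, $0\leq j\leq N$. These cuts
form an $a$-chain and a $b$-chain.

By \eqref{wind}, $U_a(-d)Q_a$ acts on $E_F(a)$ as the operator of
Lemma~\ref{tr} for the pair $(a,d-a)$ and $X=e_1\cdots e_N$. This gives the
bound on $\|Q_a\|_1$. The bound on $\|Q_b\|_1$ is obtained in the same way.

Put $c=a+b$ and $F_{N+1}=\alpha_cF$. We have $F_N\prec F_{N+1}$ because
$\delta<c-d$. Moreover $q_{F_{N+1}}-p_{F_N}<\delta+c-d$, which is less than
both $a$ and $b$. So the extended sequence is still an $a$-chain and a
$b$-chain. Let $e\in[F_N,F_{N+1}]$ be a projection of finite rank and
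$X=e_1\cdots e_Ne$. By \eqref{wind} and Lemma~\ref{tr},
\[
\Tr\big(U_a(-c)\pi_a(e)Q_a\big)=\Tr(\Sigma_{a,b}X)\ ,\qquad
\Tr\big(U_b(-c)\pi_b(e)Q_b\big)=\Tr(\Sigma_{a,b}^*X)\ .
\]
As $X=X^*$, these numbers are complex conjugates. By \eqref{period},
$U_a(-c)=U_a(-b)$ and $U_b(-c)=U_b(-a)$. Since $Q_a$ and $Q_b$ are of trace
class, we may let $e\uparrow1$, and we obtain \eqref{realtime}.
\end{proof}

\subsection{Continuation to Euclidean tori}
We say that the \emph{trace condition} holds at $L$ if there are $C>0$ and
$l\geq1$ such that
\begin{equation}\tag{T}\label{T}
\Tr e^{-tH_L}\leq\exp(Ct^{-l})\ ,\qquad0<t\leq1\ .
\end{equation}

\begin{theorem}\label{modular}
Assume \eqref{N}, and let \eqref{T} hold at $L$ and at $R$. Then, for
$0<\phi<\pi$,
\[
\Tr e^{-R\sin\phi\,H_L+iR\cos\phi\,P_L}
=\Tr e^{-L\sin\phi\,H_R-iL\cos\phi\,P_R}\ .
\]
In particular $\Tr e^{-RH_L}=\Tr e^{-LH_R}$.
\end{theorem}
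\begin{proof}
We may take the same $l$ for $L$ and $R$. For $0\leq\Im\zeta\leq\pi$ put
\[
V_1(\zeta)=e^{iR(\sinh\zeta\,H_L+\cosh\zeta\,P_L)}\ ,\qquad
V_2(\zeta)=e^{iL(\sinh\zeta\,H_R-\cosh\zeta\,P_R)}\ .
\]
If $\zeta=t+i\phi$, then
$|V_1(\zeta)|=\exp\big(-R\sin\phi\cosh t\,(H_L+\tanh t\,P_L)\big)$. For
$|v|\leq v_0<\lambda<1$, Theorem~\ref{lower} gives
\[
H_L+vP_L=(1-\lambda)H_L+\lambda\big(H_L+\tfrac v\lambda P_L\big)
\geq(1-\lambda)H_L-\text{const}\ .
\]
The same applies to $H_R$. So the $V_i$ are locally bounded and strongly
continuous on the closed strip, and analytic inside. By \eqref{T}, the
functions $f_i(\zeta)=\Tr V_i(\zeta)$ are analytic in the open strip and, with
$\rho$ as in Proposition~\ref{recip},
\begin{equation}\label{growth}
\|V_i(\zeta)\|_1\leq\exp\big(A(\Im\zeta)^{-l}\big)\ ,\qquad
|\Re\zeta|\leq2\rho,\quad0<\Im\zeta\leq2\rho\ ,
\end{equation}
for some constant $A$.

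In Proposition~\ref{recip} take sequences of projections $e_j^{(n)}\uparrow1$,
and call $Z_n(\theta,\theta')$ the common value in \eqref{realtime}. By
\eqref{boost},
\[
Z_n(\theta,\theta')=\Tr\big(V_1(\theta-\theta')\,Q_{1,n}(\theta)\big)
=\Tr\big(Q_{2,n}(\theta')\,V_2(\theta-\theta')\big)\ ,
\]
where $Q_{1,n}(\theta)$ and $Q_{2,n}(\theta')$ are the images of $Q_a$ and
$Q_b^*$ on $\K_{(0,L)}$ and $\K_{(0,R)}$. They are trace class contractions,
each depends on one rapidity only, and they tend strongly to $1$ as
$n\to\infty$.

The first expression extends $Z_n$ analytically in $\theta'$ below the real
axis, and the second extends it in $\theta$ above the real axis, in both cases
continuously up to the axis. In particular $Z_n$ is separately continuous,
hence Borel, and it is bounded by Proposition~\ref{recip}. Off the real axis
the two extensions obey the bound \eqref{growth}, uniformly in $n$, and they
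converge to $f_1(\theta-\theta')$ and $f_2(\theta-\theta')$ respectively.
Lemma~\ref{match}, with $k=l$, gives $f_1=f_2$. Now put $\zeta=i\phi$.
\end{proof}

\section{Consequences and comments}\label{conseq}

\subsection{The torus partition function and the pressure}
In this subsection we assume \eqref{N}, and \eqref{T} at every $L$. For
$\omega_1,\omega_2\in\CC$ with $\tau=\omega_2/\omega_1$ in the upper
half-plane, put
\[
Z(\omega_1,\omega_2)=\Tr e^{-L\,\Im\tau\,H_L+iL\,\Re\tau\,P_L}\ ,\qquad
L=|\omega_1|\ .
\]

\begin{corollary}
$Z(\omega_1,\omega_2)$ depends only on the lattice $\ZZ\omega_1+\ZZ\omega_2$,
and is invariant under rotations of this lattice.
\end{corollary}
\begin{proof}
Rotation invariance holds by definition. We have
$Z(\omega_1,\omega_1+\omega_2)=Z(\omega_1,\omega_2)$ by \eqref{period}, and
$Z(\omega_2,-\omega_1)=Z(\omega_1,\omega_2)$ by Theorem~\ref{modular} with
$\tau=(R/L)e^{i\phi}$. These two substitutions generate $SL(2,\ZZ)$.
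\end{proof}

\begin{corollary}
Let $E_0(L)$ be the lowest eigenvalue of $H_L$. The pressure at inverse
temperature $\beta$ has a thermodynamic limit, and
\[
\lim_{R\to\infty}\frac1{\beta R}\log\Tr e^{-\beta H_R}
=-\frac{E_0(\beta)}{\beta}\leq C_k\,c_0\,\beta^{-k-1}\ .
\]
Moreover $E_0$ is a concave function.
\end{corollary}
\begin{proof}
We have $R^{-1}\log\Tr e^{-\beta H_R}=R^{-1}\log\Tr e^{-RH_\beta}$, which
tends to $-E_0(\beta)$. The left-hand side is convex in $\beta$, so the limit
is convex too. The inequality is Theorem~\ref{lower}.
\end{proof}

\subsection{On the hypotheses}
Suppose that a model satisfying 1--4 has also been constructed with periodic
boundary conditions, in an irreducible representation that is locally normal
to the Minkowski vacuum. By Theorem~\ref{exist}, its Hamiltonian differs from
$H_L$ by a constant. So Theorem~\ref{lower} shows that it is bounded below,
given \eqref{N}, and condition \eqref{T} can be checked on it. For the free
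massive field, for instance, \eqref{T} holds with $l=1$.

Finiteness of the traces is needed for the torus partition function to exist.
The power law in \eqref{T} enters only through Lemma~\ref{match}. We have not
derived \eqref{T} from 1--4 and \eqref{N}, and we do not expect it to follow
from them. Heuristically, a field with a periodic potential and uncompactified
values has infinitely many massive vacua, and tunnelling between them should
produce continuous spectrum on the circle. Theorems~\ref{exist} and
\ref{lower} do not use \eqref{T}.

\appendix
\bigskip
\noindent{\LARGE\bf Appendix}

\section{Analytic functions on a triangle}

Fix $\rho>0$ and $k\geq1$, and put $\sigma=\sin\frac{\pi}{4k}$. Let
$\mathbb T$ be the closed isosceles triangle in the upper half-plane with base
$[-\rho,\rho]$ and base angles $\frac\pi{4k}$. Let $\Gamma$ be the path from
$-\rho$ to $\rho$ along its two upper sides. We denote by $\mathbb T^*$ and
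$\Gamma^*$ the mirror images in the real axis.

On $\mathbb T\setminus\{\pm\rho\}$, the argument of $(\rho-z)^{-k}$ lies in
$[0,\pi/4]$ and that of $(\rho+z)^{-k}$ lies in $[-\pi/4,0]$. On the side of
$\Gamma$ that contains $\pm\rho$, the function $(\rho\mp z)^{-k}$ has argument
$\pm\pi/4$ and modulus $\sigma^k(\Im z)^{-k}$. Hence
\[
h(z)=(\rho-z)^{-k}-(\rho+z)^{-k}\ ,\qquad
\tilde h(z)=(\rho-z)^{-k}+(\rho+z)^{-k}
\]
satisfy $\Im h\geq0$ and $\Re\tilde h\geq0$ on $\mathbb T\setminus\{\pm\rho\}$,
and
\begin{equation}\label{sides}
\Im h(z),\ \Re\tilde h(z)\ \geq\ 2^{-1/2}\sigma^k(\Im z)^{-k}\ ,\qquad
z\in\Gamma\setminus\{\pm\rho\}\ .
\end{equation}
Note that $h(0)=0$ and $h'(0)=2k\rho^{-k-1}$.

\begin{lemma}\label{maxpr}
Let $g$ be continuous on $\mathbb T$ and analytic inside. Suppose that
$|g|\leq1$ on the base and that $|g(z)|\leq\exp(A(\Im z)^{-k})$ for
$\Im z>0$, where $A>0$. Then
\[
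|g(z)|\leq\exp\big(\sqrt2\,\sigma^{-k}A\,\Im h(z)\big)\ ,\qquad
z\in\mathbb T\setminus\{\pm\rho\}\ .
\]
\end{lemma}
\begin{proof}
The function $g\exp(i\sqrt2\,\sigma^{-k}A\,h)$ is bounded. By \eqref{sides}
its modulus is at most $1$ on the boundary, apart from the two points
$\pm\rho$. The Phragm\'en--Lindel\"of maximum principle gives the result.
\end{proof}

\begin{lemma}\label{match}
Let $\rho<1$. Let $f_1,f_2$ be analytic for $0<\Im\zeta<\pi$, with
$|f_i(\zeta)|\leq\exp(A(\Im\zeta)^{-k})$ when $|\Re\zeta|\leq2\rho$ and
$0<\Im\zeta\leq2\rho$. Let each $Z_n$ be a bounded Borel function on
$[-\rho,\rho]^2$. Assume that, for all $\theta,\theta'\in[-\rho,\rho]$:
\begin{itemize}
\item[$(i)$] $Z_n(\theta,\cdot)$ extends continuously to $\mathbb T^*$ and
$Z_n(\cdot,\theta')$ extends continuously to $\mathbb T$, analytically inside;
\item[$(ii)$] at non-real points $z$, these extensions are bounded by
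$\exp(A|\Im z|^{-k})$, and they converge to $f_1(\theta-z)$ and
$f_2(z-\theta')$ respectively as $n\to\infty$.
\end{itemize}
Then $f_1=f_2$.
\end{lemma}
\begin{proof}
The function $\Xi=\exp(-\sqrt2\,\sigma^{-k}A\,\tilde h)$ is continuous on
$\mathbb T\cup\mathbb T^*$, with value $0$ at $\pm\rho$, and analytic inside.
By \eqref{sides}, $|\Xi(z)|\leq\exp(-A|\Im z|^{-k})$ on $\Gamma\cup\Gamma^*$.
Let $g_1$ and $g_2$ be products of $\Xi$ with polynomials, and put
\[
J_n=\int_{-\rho}^{\rho}\!\int_{-\rho}^{\rho}
g_1(\theta)g_2(\theta')Z_n(\theta,\theta')\,d\theta'\,d\theta\ .
\]
We move the $\theta'$ integral to $\Gamma^*$. There the integrand is bounded
uniformly in $n$, so
\[
J_n\to\int_{-\rho}^\rho g_1(\theta)D(\theta)\,d\theta\ ,\qquad
D(z)=\int_{\Gamma^*}g_2(z')f_1(z-z')\,dz'\ .
\]
For $z\in\mathbb T$ and $z'\in\Gamma^*$ we have $\Im(z-z')\geq|\Im z'|$, so
the last integrand is bounded. Hence $D$ is continuous on $\mathbb T$ and
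analytic inside, and we may move the $\theta$ integral to $\Gamma$:
\[
\lim_nJ_n=\int_\Gamma\int_{\Gamma^*}g_1(z)g_2(z')f_1(z-z')\,dz'\,dz\ .
\]
Moving the two integrals in the opposite order gives the same formula with
$f_2$. So the finite measure
\[
\Xi(z)\,\Xi(z')\,(f_1-f_2)(z-z')\,dz\,dz'
\]
on $\Gamma\times\Gamma^*$ annihilates all polynomials in $z$ and $z'$. By
Mergelyan's theorem \cite[Thm.~20.5]{Ru}, polynomials are uniformly dense in
the continuous functions on each of the arcs $\Gamma$ and $\Gamma^*$. So the
measure vanishes. Thus $f_1=f_2$ on an arc of the strip, hence everywhere.
\end{proof}

\end{document}
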